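\documentclass[11pt]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\from}{\colon}
\newcommand{\define}[1]{\emph{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\restrict}{\restriction}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{A short proof of the measurable Brooks's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Conley, Marks, and Tucker-Drob that
a Borel graph with degrees at most $d \geq 3$ and no $(d+1)$-clique has a
$\mu$-measurable $d$-coloring for every Borel probability measure $\mu$, and
a Baire measurable $d$-coloring for every compatible Polish topology. A
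greedy argument reduces the problem to graphs in which every vertex is a cut
vertex. For these, one round of random precoloring settles measure and
category together. The proof uses no one-ended subforests, Gallai trees, or
local lemma.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is Brooks's bound on the chromatic number of a finite
graph.

\begin{theorem}[Brooks \cite{Br}]\label{thm:brooks}
Let $d \geq 3$. A finite graph with all degrees at most $d$ and no clique on
$d+1$ vertices has a proper $d$-coloring.
\end{theorem}

For Borel graphs one wants colorings with some regularity. Kechris, Solecki,
and Todorcevic \cite[Proposition 4.6]{KST} found Borel colorings with $d+1$
colors, and Marks \cite[Theorem 1.3]{Ma} showed that Borel colorings may need
that many even when the graph is acyclic. Following an approximate result of
Conley and Kechris \cite{CK}, it was proved by Conley, Marks, and Tucker-Drob
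that Brooks's bound does hold for measure and for category.

\begin{theorem}[{\cite[Theorem 1.2]{CMT}}]\label{thm:main}
Let $d \geq 3$ be finite, and let $G$ be a Borel graph on a standard Borel
space $X$ with all degrees at most $d$ and no clique on $d+1$ vertices.
\begin{enumerate}
\item For every Borel probability measure $\mu$ on $X$, there is a
$\mu$-measurable $d$-coloring of $G$.
\item For every Polish topology $\tau$ generating the Borel sets of $X$,
there is a $\tau$-Baire measurable $d$-coloring of $G$.
\end{enumerate}
\end{theorem}

The proof in \cite{CMT} uses the degree-list-coloring theorem of Borodin
\cite{Bo} and Erd\H{o}s, Rubin, and Taylor \cite{ERT} to reduce to Gallai
trees. It then builds one-ended spanning subforests by an infinite pruning
process, run once for measure and once for category. (A reduction to the
case $d=3$ is also outlined there, without a separate proof of that case.)
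Bernshteyn \cite[Section 3.1]{Be} later derived the theorem from a
distributed algorithm of Ghaffari, Hirvonen, Kuhn, and Maus \cite{GHKM},
through a transfer theorem resting on a measurable Lov\'asz local lemma. See
\cite{BW} for a related Borel result.

We give a direct proof. Both halves of Theorem~\ref{thm:main} come from the
following statement, which involves no measure or topology on $X$. Here
$m^\N$ carries the product topology and the uniform product measure.

\begin{theorem}\label{thm:param}
Let $G$ be as in Theorem~\ref{thm:main}. There are a positive integer $m$ and
a Borel set $R \subset X \times m^\N$ with the following properties.
\begin{enumerate}
\item For every $x \in X$, the set $R_x = \{\omega : (x,\omega) \in R\}$ is
conull and comeager.
\item For every $\omega \in m^\N$, the set
$R^\omega = \{x : (x,\omega) \in R\}$ is a union of components of $G$, and
$G \restrict R^\omega$ has a Borel $d$-coloring.
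\end{enumerate}
\end{theorem}

The idea is easiest to see when $G$ is acyclic and $d$-regular. If two
neighbors of a vertex $v$ get the same color, then the whole uncolored
component of $v$ can be colored greedily. Fix a maximal family of small,
widely separated balls, and precolor a random such pair in each ball. Every
component of the complement of the balls is infinite, so it touches
infinitely many of them. Each of these has a chance of connecting it to a
vertex $v$ as above, and almost surely one of them does. It turns out that
acyclicity is not needed here: it is enough that every vertex be a cut vertex.
On the other hand, a single non-cut vertex in each component already yields a
Borel $d$-coloring.

Several ingredients are borrowed. Giving two nonadjacent neighbors of a
vertex the same color is the device of Lov\'asz's proof \cite{L} of
Theorem~\ref{thm:brooks}, and such pairs are placed at random in \cite{GHKM}.
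The closest construction to ours is the distributed algorithm of Bourreau,
Brandt, and Nolin \cite{BBN}. There, some finite clusters create such pairs,
and a hypergraph sinkless orientation ensures that the other clusters remain
connected to them. The greedy Lemma~\ref{lem:greedy} is a form of
\cite[Proposition 3.1 and Lemma 3.9]{CMT}, and we include its proof. Our use
of the marker lemma follows Marks's construction of disjoint complete
sections \cite[Section 4]{Ma}. Reading random choices off a Borel labeling
and then applying Fubini's theorem is also a known method; see for instance
\cite{BHSW}.

What we add is the division into cases by cut vertices, and the observation
that in the hard case the pieces between the balls are infinite
(Lemma~\ref{lem:infinite}). The first replaces the theory of Gallai trees.
The second makes one random choice succeed with probability one, so that
nothing has to be iterated or repaired. We do not reprove the further results
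of \cite{CMT}, such as those on list colorings and one-ended subforests.

Section~\ref{sec:prelim} contains the greedy lemma and the marker lemma.
Section~\ref{sec:cut} treats cut vertices, and Section~\ref{sec:proof} proves
Theorems~\ref{thm:param} and~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected, and colorings are proper. Let $G$ be a
graph on $X$. We write $G \restrict A$ for the subgraph induced on $A$, and
$G - A$ for $G \restrict (X \setminus A)$. A set $A$ is \define{connected} if
$G \restrict A$ is, and \define{invariant} if it is a union of components of
$G$. The set of neighbors of $x$ is $N(x)$, and $B(x,r)$ is the set of
vertices at distance at most $r$ from $x$.

Apart from Theorem~\ref{thm:brooks}, we use three standard facts.
\begin{itemize}
\item A locally finite Borel graph has a Borel $\N$-coloring and a Borel
maximal independent set \cite[Propositions 4.2 and 4.5]{KST}.
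\item By the Lusin--Novikov theorem \cite[Theorem 18.10]{K}, quantifying over
the vertices or finite subsets of a component of a locally finite Borel graph
preserves Borelness. Choices among finitely many such objects can be made with
a Borel linear order of $X$. We use this without further comment.
\item If $R$ is a Borel subset of a product of two standard probability spaces
and every section $R_x$ is conull, then almost every section $R^\omega$ is
conull (Fubini). For a product of two Polish spaces, if every $R_x$ is
comeager, then $R^\omega$ is comeager for comeager many $\omega$
(Kuratowski--Ulam \cite[Theorem 8.41]{K}).
\end{itemize}

Suppose that $G$ has degrees at most $d$ and $c$ is a $d$-coloring of
$G \restrict A$. Call a vertex $x \notin A$ \define{slack} if its degree is
less than $d$, or if two of its neighbors lie in $A$ and have the same color.

\begin{lemma}\label{lem:greedy}
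Let $G$ be a Borel graph on $X$ with degrees at most $d$, let $A \subset X$ be
Borel, and let $c$ be a Borel $d$-coloring of $G \restrict A$. If every
component of $G - A$ contains a slack vertex, then $c$ extends to a Borel
$d$-coloring of $G$.
\end{lemma}

\begin{proof}
For $x \notin A$, let $h(x)$ be the distance in $G - A$ from $x$ to the set of
slack vertices. Let $t(x) \in \N \cup \{\infty\}$ be the supremum of the
lengths of the paths in $G - A$ that start at $x$ and along which $h$ strictly
increases. Partition $X \setminus A$ into Borel layers, ordered as follows:
\[
\{t = 0\},\ \{t = 1\},\ \ldots;\quad
\{t = \infty,\, h = 0\},\ \{t = \infty,\, h = 1\},\ \ldots
\]
Every $x \notin A$ which is not slack has a neighbor in a later layer. Indeed,
if $t(x) < \infty$, then a neighbor $y$ with $h(y) = h(x) - 1$ has
$t(y) > t(x)$. If $t(x) = \infty$, then one of the finitely many neighbors $y$
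with $h(y) = h(x)+1$ has $t(y) = \infty$.

Split each layer into countably many independent Borel sets. Go through these
sets layer by layer, giving each vertex the least color not yet used on its
neighbors. When a vertex is reached, either fewer than $d$ of its neighbors are
colored or two of them have the same color, so one of the $d$ colors is
available. There are countably many steps, so the result is Borel.
\end{proof}

The next lemma is the usual marker lemma \cite[Lemma 6.7]{KM}, in the form we
need.

\begin{lemma}\label{lem:marker}
If $H$ is a locally finite Borel graph on $Y$ whose components are all
infinite, then some Borel function $\varphi \from Y \to \N$ is unbounded on
every component.
\end{lemma}

\begin{proof}
Identify $Y$ with a Borel subset of $[0,1]$. Let $\ell(y)$ be the largest
accumulation point of the component of $y$. It is the infimum of the rationals
exceeded by only finitely many points of that component, so $\ell$ is Borel.
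Put $\varphi(y) = \lfloor 1/|y - \ell(y)| \rfloor$ if $y \neq \ell(y)$, and
$\varphi(y) = 0$ otherwise.
\end{proof}

\section{Cut vertices}\label{sec:cut}

A \define{branch} at a vertex $v$ is a component of $G - \{v\}$ containing a
neighbor of $v$. We call $v$ a \define{cut vertex} if there are at least two
branches at $v$.

We first dispose of the infinite components having a vertex that is not a cut
vertex. The following proposition is covered by \cite[Theorem 1.4]{CMT} when
$G$ is $d$-regular and $d \geq 3$. We prove it directly, using a
color-copying trick familiar from list coloring \cite{ERT}.

\begin{proposition}\label{prop:noncut}
Let $G$ be a Borel graph with degrees at most $d$. If every component of $G$
is infinite and contains a non-cut vertex, then $G$ has a Borel $d$-coloring.
\end{proposition}

\begin{proof}
A \define{patch} consists of a finite set $D$, adjacent vertices $y, z \in D$,
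and a neighbor $p \notin D$ of $z$, such that $N(y) \subset D$ and
$D \setminus \{y\}$ is connected. Its \define{support} is the connected set
$D \cup \{p\}$.

Every component contains a patch. To see this, take a non-cut vertex $v$ in it.
There is a finite connected set $T \supseteq N(v)$ with $v \notin T$. Choose
$T$ minimal under inclusion and put $D = T \cup \{v\}$. For $y \in T$, each
component of $G \restrict (T \setminus \{y\})$ meets $N(v)$, since otherwise
it could be removed from $T$. Hence $D \setminus \{y\}$ is connected for every
$y \in D$. Now $v$ has no neighbor outside $D$, but some vertex of $D$ does,
because the component is infinite. As $D$ is connected, there are adjacent
$y, z \in D$ such that $N(y) \subset D$ and $z$ has a neighbor $p \notin D$.

In each component, consider only the patches whose support has least size.
The support of each meets the supports of only finitely many others. A Borel
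maximal independent set in this intersection graph is a family of patches
with pairwise disjoint supports, with at least one in every component. Let
$W$ be the union of their sets $D$.

Every component of $G - W$ contains a vertex with a $G$-neighbor in $W$, and
this vertex has degree less than $d$ in $G - W$. So Lemma~\ref{lem:greedy},
applied to $G-W$ with $A = \emptyset$, gives a Borel $d$-coloring of $G - W$.
In each patch of the family, $p$ is now colored. Give $y$ the color of $p$,
which is allowed since $N(y) \subset D$. This makes $z$ slack. Each remaining
uncolored vertex lies in one of the connected sets $D \setminus \{y\}$, along
with the corresponding $z$. A second application of Lemma~\ref{lem:greedy}
completes the coloring.
\end{proof}

We turn to graphs in which every vertex is a cut vertex. The two lemmas we need
are purely combinatorial.

\begin{lemma}\label{lem:infinite}
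Suppose that every vertex of $G$ is a cut vertex of degree at least $3$. Let
$\mathcal{K}$ be a family of connected sets at pairwise distance at least $7$.
Then every component of $G - \bigcup \mathcal{K}$ is infinite.
\end{lemma}

\begin{proof}
Suppose that $C$ is a finite component. Fix a rooted breadth-first spanning
tree of $G \restrict C$, so that the depth of a vertex is its distance in
$G \restrict C$ from the root. Call a vertex with no children a leaf.

If $z$ is a leaf, then $C \setminus \{z\}$ is connected or empty, so some
branch at $z$ misses $C$. A neighbor of $z$ in that branch must belong to some
$K_z \in \mathcal{K}$. Since $K_z$ is connected and does not contain $z$, it
lies entirely in that branch. Therefore
\begin{equation}\tag{$*$}
\text{$z$ is the only vertex of $C$ with a neighbor in $K_z$.}
\end{equation}
Distinct leaves $z$ thus have distinct sets $K_z$, and so they are at distance
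at least $5$ in $G$. We will find two leaves that are closer.

Let $z$ be a leaf of greatest depth $n$. By the separation of $\mathcal{K}$,
no member other than $K_z$ meets $B(z,2)$. In particular, a neighbor of $z$ in
a branch not containing $K_z$ lies in $C$. Hence $C \neq \{z\}$, and $z$ has a
parent $u$. By $(*)$, $u$ has no neighbor in $K_z$, so $N(u) \subset C$. The
tree path from the root to $z$ is a shortest path in $G \restrict C$, so it
contains at most two neighbors of $u$. Let $w$ be a neighbor of $u$ off this
path. Its depth is at least $n-2$, so passing from $w$ to successive children
we reach a leaf $z'$ in at most two steps. As $w$ is off the path, $z' \neq z$.
But $z'$ is within distance $4$ of $z$, a contradiction.
\end{proof}

A \define{fork} is a triple $(a,v,b)$ in which $a$ and $b$ are distinct
nonadjacent neighbors of $v$. We call $a$ and $b$ its \define{tips} and $v$ its
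\define{center}.

\begin{lemma}\label{lem:fork}
Suppose that every vertex of $G$ is a cut vertex of degree at least $3$, and let
$y$ and $s$ be at distance $3$. Then there is a fork in $B(s,2)$ whose center is
joined to $y$ by a path in $\{y\} \cup B(s,2)$ avoiding its tips.
\end{lemma}

\begin{proof}
Let $y, u, t, s$ be a shortest path, and let $w$ be a neighbor of $t$ other than
$u$ and $s$. If $w$ is not adjacent to $s$, use the fork $(w,t,s)$ and the path
$y,u,t$. Otherwise, note that $y,u,t,w$ all lie in one branch at $s$, and let
$b$ be a neighbor of $s$ in another branch. Use the fork $(w,s,b)$ and the path
$y,u,t,s$.
\end{proof}

\section{Proof of the measurable Brooks's theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
The finite components of $G$ have $d$-colorings by Theorem~\ref{thm:brooks}, and
taking the lexicographically least one on each gives a Borel coloring. Among the
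infinite components, Lemma~\ref{lem:greedy} colors those with a vertex of degree
less than $d$, and Proposition~\ref{prop:noncut} colors those of the rest that
have a non-cut vertex. All these components form an invariant Borel set $X_0$,
and we put $X_0 \times m^\N$ into $R$. So we may assume that every component is
infinite and every vertex is a cut vertex of degree $d \geq 3$.

Let $S$ be a Borel maximal set of vertices at pairwise distance at least $11$.
The balls $B(s,2)$ for $s \in S$ are at pairwise distance at least $7$. Let $Y$
be the complement of their union, and call the components of $G \restrict Y$
\define{regions}. Every region is infinite by Lemma~\ref{lem:infinite}, so
Lemma~\ref{lem:marker} gives a Borel $\varphi \from Y \to \N$ that is unbounded
on each region. For $s \in S$ put
\[
n(s) = \max \{ \varphi(y) : y \in Y \cap B(s,10) \}.
\]

Let $m = (d^2+1)^3$, which bounds the number of forks in a ball of radius $2$.
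For $s \in S$, list all the forks in $B(s,2)$ in a Borel way as
$F_0(s), \ldots, F_{m-1}(s)$, allowing repetitions. We say that
$\omega \in m^\N$ \define{selects} the forks
\[
F_{\omega(n(s))}(s), \qquad s \in S.
\]
A fork in $B(s,2)$ \define{serves} a region $C$ if its center is joined to $C$ by
a path in $C \cup B(s,2)$ avoiding its tips. Let $\Omega_C$ be the set of
$\omega$ that select some fork serving $C$.

\begin{claim}
For every region $C$, the set $\Omega_C$ is open, dense, and conull.
\end{claim}

\begin{proof}[Proof of the claim]
The set $\Omega_C$ is a union of sets of the form $\{\omega : \omega(n) = i\}$,
so it is open. Given $x \in C$, take a shortest path from $x$ to $S$, ending at
$s$. By the maximality of $S$ its length is at most $10$, so
$n(s) \geq \varphi(x)$. The path stays in $Y$, and hence in $C$, up to and
including its vertex at distance $3$ from $s$. By Lemma~\ref{lem:fork}, some
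$F_i(s)$ serves $C$.

Since $\varphi$ is unbounded on $C$, it follows that for infinitely many $n$
there is an $i_n < m$ with $\{\omega : \omega(n) = i_n\} \subset \Omega_C$. These
events are independent and each has probability $1/m$, so $\Omega_C$ is conull.
In particular it is dense.
\end{proof}

Let $R$ be the Borel set of pairs $(x,\omega)$ such that $\omega \in \Omega_C$ for
every region $C$ in the component of $x$. There are only countably many such
regions, so (1) follows from the claim.

For (2), fix $\omega$. The set $R^\omega$ is invariant by definition, and we work
inside it. Let $A$ be the set of tips of the selected forks. It is independent,
because each ball contains just one selected fork and distinct balls are not
adjacent. Give all of $A$ the same color. The center of every selected fork is
now slack, so by Lemma~\ref{lem:greedy} it suffices to show that each component
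$Q$ of $G \restrict (R^\omega \setminus A)$ contains such a center.

Suppose that $Q$ does not. Then $Q$ is a component of the graph obtained by
deleting all vertices of the selected forks. These forks are connected sets at
pairwise distance at least $7$, so $Q$ is infinite by Lemma~\ref{lem:infinite}.
The balls are finite and pairwise nonadjacent, so $Q$ meets $Y$. Since
$A \cap Y = \emptyset$, it follows that $Q$ contains a region $C$. As
$C \subset R^\omega$, some selected fork serves $C$. The path witnessing this
avoids the tips of that fork and meets no other ball, so it avoids $A$. Thus the
center of that fork lies in $Q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R$ from Theorem~\ref{thm:param}. Given $\mu$, Fubini's theorem provides an
$\omega$ such that $R^\omega$ is $\mu$-conull. Given $\tau$, the Kuratowski--Ulam
theorem provides an $\omega$ such that $R^\omega$ is $\tau$-comeager. In either
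case, fix a Borel $d$-coloring of $G \restrict R^\omega$. Every section $R_x$ is
nonempty, so each component outside $R^\omega$ lies in some $R^{\omega'}$ and has
a $d$-coloring. Choose one for each such component. The resulting $d$-coloring of
$G$ is Borel on a conull, respectively comeager, Borel set. It is therefore
$\mu$-measurable, respectively Baire measurable.
\end{proof}

\begin{remark}
The clique hypothesis is used only for the finite components. For the infinite
ones, the hypothesis $d \geq 3$ enters only through the third neighbor $w$ in
Lemmas~\ref{lem:infinite} and~\ref{lem:fork}. Since each $R^\omega$ is invariant
by construction, there is no need to pass to a quasi-invariant measure or
topology.
\end{remark}

\end{document}
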